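\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\ve}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}

\title{Orientational effect of deformed aerogel on superfluid $^3$He-A
at arbitrary temperature and for an arbitrary law of surface scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The orientational energy of $^3$He-A in a dilute, weakly deformed aerogel is
found at all temperatures below $T_c$ for an arbitrary law of reflection of
quasiparticle trajectories by the threads. For threads with isotropic surfaces
we prove two-sided bounds which show that its sign depends neither on the law
nor on temperature. Near $T_c$ its exact range is from $0.444$ to $1$ times the
specular value. For specular threads the preferred orientation is determined at
any temperature and any finite uniaxial deformation. For grooved threads the
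sign can change with temperature.
\end{abstract}

\section{Introduction}

Near the transition temperature a dilute aerogel enters the free energy density
of superfluid $^3$He through the term
\begin{equation}\label{GL}
f=N(0)\,\eta_{jl}(\ve r)A_{\mu j}A^*_{\mu l}.
\end{equation}
Here $N(0)=k_F^2/2\pi^2\hbar v_F$, $A_{\mu j}$ is the order parameter and
$\eta_{jl}$ is a random tensor. Deformation along the $z$-axis gives its average
a traceless part $\av{\eta}^a=\mathrm{diag}(-\kappa,-\kappa,2\kappa)$. The
orbital vector $\ve l$ of the ABM phase then has the energy
$E_l=-2N(0)\Delta^2\kappa P_2(l_z)$, where $\Delta$ is the maximal gap and $P_2$
is the Legendre polynomial.

Volovik \cite{V} estimated $\kappa$ for a system of random cylinders from the
theory of small objects of Rainer and Vuorio \cite{RV}. Surovtsev and Fomin
\cite{SF} calculated it for specular and for diffusive scattering, which they
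took as the extreme cases. They later treated general small strains and noted
that these two laws give the same sign \cite{FS}. Both papers are restricted to
the Ginzburg--Landau region. In homogeneous scattering models \cite{T,AI,S} the
anisotropy of scattering is an input. The sign is of interest because in strained
silica aerogels the preferred orientation changes by $90^\circ$ on cooling
\cite{Z,N,Sc}. This ``orbital flop'' has been attributed to aerogel structure on
two length scales \cite{N} and has been described phenomenologically \cite{Sc}.
The calculations just cited do not tell whether independent threads could give
the opposite sign for some other scattering law or at a lower temperature.

Here we remove both restrictions. The main result is inequality (\ref{main}),
which fixes the sign and the scale of $E_l$ for all isotropic reflection laws at
all temperatures. We also obtain the exact range of $\kappa$,
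Eq.~(\ref{range}), treat finite deformations, and show that isotropy of the
surface cannot be dropped. The description of a rough surface by a joint
distribution of incoming and outgoing directions, and the reduction of extremal
problems to optimal mass transport, are taken from Plakhov's work on the drag of
rough bodies \cite{P}.

\section{Model and Calculations}

The aerogel has porosity $P$ and is made of straight threads with radius
$\rho\ll\xi_0=\hbar v_F/2\pi T_c$ and length much greater than $\rho$ (we put
$k_B=1$). Their surface per unit volume is $2(1-P)/\rho$. After a small
volume-preserving stretching $\gamma$ along $z$, the axes $\ve m$ of the threads
have a density proportional to
\begin{equation}\label{dist}
1+\nu\gamma P_2(m_z).
\end{equation}
The constant $\nu>0$ depends on the mechanics of the network. It equals $1$ in
\cite{SF}, and $3$ for rigid threads carried by an elastic medium \cite{FS}.

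Let a trajectory reach a surface element with outward normal $\ve n$ in the
direction $\ve k=-\ve a$ and leave it in the direction $\ve k'=\ve b$. Denote by
$\theta$ and $\theta'$ the angles which $\ve a$ and $\ve b$ make with $\ve n$. A
\emph{reflection law} is any probability distribution of the pair
$(\ve a,\ve b)$ which is symmetric under $\ve a\leftrightarrow\ve b$ and in which
$\ve a$ has the distribution $\cos\theta\,d\Omega/\pi$. These conditions express
reciprocity and conservation of flux. In particular, $\sin^2\theta$ and
$\sin^2\theta'$ are uniform on $[0,1]$. The law is \emph{isotropic} if it is
invariant under rotations about $\ve n$. Angular brackets will denote the average
over the law and over the surface.

We assume that scattering is elastic and non-magnetic, and that each incoming
trajectory continues as one outgoing trajectory, as on a surface made of small
mirrors. Near $T_c$ the last assumption is unnecessary, since only the
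cross-section enters there \cite{RV}. As in \cite{SF}, we work to the leading
order in the concentration of threads and in $\rho/\xi_0$. The bulk free energy
is stationary, so to this order the energy of a thread is evaluated with the
unperturbed order parameter \cite{RV,TKR}. No further approximation is made.

We first find the energy associated with one reflection. The spin vector of the
ABM phase is constant, and the gap can be represented by the vector
$\Delta\ve k_\perp$, where $\ve k_\perp$ is the projection of $\ve k$ on the plane
normal to $\ve l$. For a Matsubara frequency $\omega>0$, put
$\ve M=(\Delta\ve k_\perp,\omega)$. The Eilenberger equation along a trajectory
with coordinate $\zeta$ is
$\hbar v_F\partial_\zeta\ve g=2i\,\ve M\times\ve g$, with $\ve g^2=1$. Write
$\ve M=E_-\ve g_-$ before the reflection and $\ve M=E_+\ve g_+$ after it, where
$\ve g_\pm$ are unit vectors. This is the step problem familiar from the theory of
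point contacts \cite{KO}. The solution which tends to $\ve g_\pm$ at
$\zeta\to\pm\infty$ is
\[
\ve g(\zeta)=\ve g_\pm+[\ve g(0)-\ve g_\pm]\,e^{-2E_\pm|\zeta|/\hbar v_F},
\qquad
\ve g(0)=\frac{\ve g_-+\ve g_++i\,\ve g_-\times\ve g_+}{1+\ve g_-\cdot\ve g_+}.
\]
For a variation of the gap it gives
\[
\mathrm{Re}\int d\zeta\;\delta\ve M\cdot(\ve g-\ve g_\pm)
=\frac{\hbar v_F}{2}\,\delta\ln(1+\ve g_-\cdot\ve g_+).
\]
The variation of the quasiparticle free energy is
\[
\delta F=-4\pi N(0)\,T\sum_{\omega>0}\mathrm{Re}\int d^3r\,
\frac{d\Omega}{4\pi}\;\delta\ve M\cdot\ve g .
\]
The bulk part of the free energy is independent of $\ve l$. For trajectories
which hit an area $dS$, the integration over $d^3r\,d\Omega/4\pi$ becomes
$\frac14dS\int d\zeta\av{\dots}$. Integrating from zero gap, we obtain the energy
$(k_F^2/4\pi)\av U$ per unit area, where
\begin{equation}\label{U}
U(\ve l)=-T\sum_{\omega>0}\ln\frac{1+\ve g_-\cdot\ve g_+}{2}.
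\end{equation}

It is convenient to introduce the increasing convex function
\[
L(s)=T\sum_{\omega>0}\ln\Big(1+\frac{\Delta^2s^2}{\omega^2}\Big)
=T\ln\cosh\frac{\Delta s}{2T},\qquad s\ge0,
\]
and the energy scale
\begin{equation}\label{W}
W=-\int_0^1P_2(x)L(s)\,dx=\frac12\int_0^1x^2s\,L'(s)\,dx
=\frac\Delta4\int_0^1x^2s\tanh\frac{\Delta s}{2T}\,dx>0 .
\end{equation}
In integrals over $x$ we always have $s=\sqrt{1-x^2}$. Near $T_c$,
$W=\Delta^2/60T$, and at $T=0$, $W=\pi\Delta/64$. Let a bar denote the average
over directions of $\ve l$. Summing over the threads with the density
(\ref{dist}) and using the addition theorem for $P_2$, we find
\begin{equation}\label{E}
E_l=\frac{k_F^2(1-P)}{8\pi\rho}\,\nu\gamma\,\chi\,W\,P_2(l_z),\qquad
\chi=\frac4W\av{\overline{P_2(\ve m\cdot\ve l)\,U}} .
\end{equation}
The reflection law enters only through the dimensionless coefficient $\chi(T)$.

To bound $\chi$ we separate from $U$ a part whose average is the same for all
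laws. Define an orthonormal frame by
\[
\ve k'+\ve k=2p\,\ve e_1,\qquad \ve k'-\ve k=2q\,\ve e_2,\qquad
\ve e_3=\ve e_1\times\ve e_2,
\]
where $p,q\ge0$ and $p^2+q^2=1$. Indices $1,2,3$ will refer to this frame. Put
$\lambda=\Delta^2/(\omega^2+\Delta^2)$,
$\sin\mu=\sqrt\lambda\,\ve k\cdot\ve l$,
$\sin\mu'=\sqrt\lambda\,\ve k'\cdot\ve l$ with $|\mu|,|\mu'|<\pi/2$, and
$\sigma_\pm=(\mu'\pm\mu)/2$. Then
\[
\frac{1+\ve g_-\cdot\ve g_+}2
=\frac{\cos(\mu+\mu')+1-2\lambda q^2}{2\cos\mu\cos\mu'}
=\frac{\omega^2+\Delta^2p^2(1-u)}{E_-E_+},\qquad
u=\frac{\sin^2\sigma_+}{\lambda p^2}.
\]
Therefore
\begin{equation}\label{split}
U=\frac{L(|\ve k\times\ve l|)+L(|\ve k'\times\ve l|)}2-R,\qquad
R=T\sum_{\omega>0}\ln\Big(1+\frac{\Delta^2p^2(1-u)}{\omega^2}\Big).
\end{equation}
For backscattering, $p=0$, we have $R=0$. The cases $q=0$ and $l_1l_2l_3=0$ have
zero measure. We exclude these cases in the discussion of $u$.

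Since $\sin\sigma_+\cos\sigma_-=\sqrt\lambda\,p\,l_1$ and
$\cos\sigma_+\sin\sigma_-=\sqrt\lambda\,q\,l_2$, the number $u$ is a root of
\[
\frac{l_1^2}{v}+r(v)\,l_2^2=1,\qquad r(v)=\frac{\lambda q^2}{1-\lambda p^2v}.
\]
The other root is $\cos^2\sigma_-/\lambda p^2$. It is the larger one, because
$\cos^2\sigma_--\sin^2\sigma_+=\cos\mu\cos\mu'>0$. On $0<v\le1$ we have $0<r<1$.
The left side of the equation is convex there, diverges at $v\to0$ and is less
than $1$ at $v=1$. Hence $u$ is the only root in $(0,1)$, and for $0<v<1$
\begin{equation}\label{level}
u>v\quad\Longleftrightarrow\quad
l_1^2\Big(\frac1v-1\Big)>[1-r(v)]\,l_2^2+l_3^2 .
\end{equation}
Each term of $R$ decreases with $u$. Thus (\ref{level}) shows that $R$ is even in
each $l_i$ and has three further properties.
\begin{enumerate}
\item[(i)] At a fixed ratio $l_1/l_3$, $R$ does not decrease with $l_2^2$. To see
this, divide the inequality in (\ref{level}) by $1-l_2^2$.
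\item[(ii)] If $l_3^2>l_2^2$, then $R(l_1,l_2,l_3)\ge R(l_1,l_3,l_2)$.
\item[(iii)] $l_1^2\le u\le l_1^2/(1-l_2^2)$ at every frequency, and so
\[
L\Big(p|l_3|\big/\sqrt{1-l_2^2}\Big)\le R\le L\Big(p\sqrt{1-l_1^2}\Big).
\]
\end{enumerate}
Put $R_i=\overline{P_2(l_i)R}$. These three numbers sum to zero. The polynomial
$P_2$ increases on $[0,1]$ and has zero mean, so (i) gives $R_2\ge0$. Property
(ii) gives $R_3-R_2=\frac32\overline{(l_3^2-l_2^2)R}\ge0$. Hence
\begin{equation}\label{order}
0\le R_2\le R_3,\qquad B\equiv-R_1=R_2+R_3 .
\end{equation}

For any unit vector $\ve e$ we have
$\overline{P_2(\ve e\cdot\ve l)L(|\ve k\times\ve l|)}=-WP_2(\ve e\cdot\ve k)$.
For every law, $\av{P_2(\ve m\cdot\ve k)}=-1/8$ and
$\av{P_2(\ve n\cdot\ve k)}=1/4$, and the same holds for $\ve k'$. Substitution of
(\ref{split}) in (\ref{E}) now gives
\begin{equation}\label{chim}
\chi=\frac12-\frac4W\av{\sum_im_i^2R_i}.
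\end{equation}
If the law is isotropic, the energy of a surface element depends only on
$\ve n\cdot\ve l$. Since $\ve m\perp\ve n$, we may then replace
$P_2(\ve m\cdot\ve l)$ in (\ref{E}) by $-\frac12P_2(\ve n\cdot\ve l)$, and
\begin{equation}\label{chin}
\chi=\frac12+\frac2W\av{-n_1^2B+n_2^2R_2+n_3^2R_3}.
\end{equation}
Only the term with $B$ can be negative. We control it by two estimates.

The first estimate is
\begin{equation}\label{B}
B\le\tfrac43\,pW\qquad\text{at all temperatures.}
\end{equation}
To prove it, write $\ve l=(x,s\cos\psi,s\sin\psi)$ and denote the average of $R$
over $\psi$ by $L(ps)-d(x)$. The average of $|l_3|/\sqrt{1-l_2^2}$ over $\psi$ is
$(2/\pi)\arcsin s$. Property (iii), Jensen's inequality and the convexity of $L$
give
\begin{equation}\label{d}
0\le d(x)\le pL'(ps)\Big(s-\frac2\pi\arcsin s\Big)
\le\Big(1-\frac2\pi\Big)p\,sL'(s).
\end{equation}
Integrating by parts as in (\ref{W}), we have
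\begin{equation}\label{B2}
B=\frac p2\int_0^1x^2s\,L'(ps)\,dx+\int_0^1P_2(x)\,d(x)\,dx .
\end{equation}
The first term is at most $pW$. In the second we replace $P_2$ by its positive
part $P_2^+$ and use (\ref{d}). The ratio $P_2^+(x)/x^2$ does not decrease with
$x$, while $L'(s)$ does not increase. Chebyshev's integral inequality with the
weight $x^2s$ therefore gives
\[
\frac1{2W}\int_0^1P_2^+\,sL'(s)\,dx\le
\frac{\int_0^1P_2^+s\,dx}{\int_0^1x^2s\,dx}
=\frac1\pi\Big(\frac{5\sqrt2}3-\arctan\sqrt2\Big)<0.447 .
\]
Thus $B/pW\le1+2(1-2/\pi)\cdot0.447<4/3$, which is (\ref{B}).

The second estimate is geometrical. For every law,
\begin{equation}\label{J}
\av{p\,n_1^2}\le\frac{\pi^2}{64}+\frac{5\pi}{32}-\frac12<0.1451,\qquad
\av p\le\frac1{\sqrt2}.
\end{equation}
Put $\theta_+=(\theta+\theta')/2$ and $\theta_-=|\theta-\theta'|/2$. The angle
between $\ve a$ and $\ve b$ lies between $2\theta_-$ and $2\theta_+$, and
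$2p\,\ve e_1=\ve b-\ve a$. Hence
\[
\sin\theta_-\le p\le\sin\theta_+,\qquad p|n_1|=\sin\theta_+\sin\theta_- .
\]
The bound on $\av p$ follows from $\av{\theta_+}=\pi/4$ and the concavity of the
sine. Next, let $w(t)=\sin^2t$ for $t\le\pi/4$ and $w(t)=\frac12+t-\frac\pi4$ for
$t\ge\pi/4$. This function is convex and is not less than $\sin^2t$, so
\[
p\,n_1^2\le\theta_-\sin^2\theta_+\le\theta_-w(\theta_+)
\le\frac12\Big|\int_\theta^{\theta'}w(t)\,dt\Big| .
\]
If $t$ lies between $\theta$ and $\theta'$, one of these angles is below $t$ and
the other is above it. Whatever their joint distribution, the probability of this
is at most $2\min(\sin^2t,\cos^2t)$. Therefore
\[
\av{p\,n_1^2}\le\int_0^{\pi/2}w(t)\min(\sin^2t,\cos^2t)\,dt
=\int_0^{\pi/4}\Big(\sin^2t+\frac12+\frac\pi4-t\Big)\sin^2t\,dt ,
\]
and the last integral is the constant in (\ref{J}).

By (\ref{order}), the expression averaged in (\ref{chin}) lies between $-n_1^2B$
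and $B$. With (\ref{B}) and (\ref{J}) this gives
$\frac12-\frac83\cdot0.1451<\chi\le\frac12+\frac8{3\sqrt2}$. We conclude that
\emph{for every isotropic reflection law and every temperature $0\le T<T_c$}
\begin{equation}\label{main}
\frac19<\chi(T)<\frac{12}5 .
\end{equation}
For backscattering, $\chi=1/2$ at all temperatures. For specular reflection
$\ve n=\ve e_2$ and $\av p=\av{\sin\theta}=2/3$. Since $0\le R_2\le B/2$, in this
case
\begin{equation}\label{spec}
\tfrac12\le\chi^S(T)\le\tfrac{25}{18}.
\end{equation}

\medskip
Near $T_c$ the range of $\chi$ can be found exactly. Here (\ref{U}) reduces to
$U=\Delta^2|(\ve a+\ve b)\times\ve l|^2/32T$, which is the Rainer--Vuorio energy
written in terms of the momentum transfer. For an isotropic law the tensor
$\frac12\av{(a_j+b_j)(a_l+b_l)}$ at a given surface element is the sum of a
multiple of $\delta_{jl}$ and of $\chi n_jn_l$, where
\begin{equation}\label{chiGL}
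\chi=\frac14+\av{\cos\theta\cos\theta'-\tfrac12\sin\theta\sin\theta'\cos\phi}
\end{equation}
and $\phi$ is the difference of the azimuths of $\ve a$ and $\ve b$. Substitution
in (\ref{E}) shows that this is the same $\chi$ as before. Averaging around a
thread replaces $n_jn_l$ by $(\delta_{jl}-m_jm_l)/2$. For an arbitrary
distribution of the axes, and so for any finite deformation, we obtain
\begin{equation}\label{eta}
\av{\eta_{jl}}^a=-\frac{\pi^2}{16}\,\chi\,\frac{(1-P)\xi_0}{\rho}
\av{m_jm_l-\tfrac13\delta_{jl}},
\end{equation}
where the last average is over the threads. By the Cauchy--Schwarz inequality,
(\ref{chiGL}) gives $\chi\le1$. Equality requires $\theta'=\theta$ and
$\phi=\pi$, that is, specular reflection.

For the minimum we must take $\phi=0$ and minimize the average of
\[
c(\theta,\theta')=\cos\theta\cos\theta'-\tfrac12\sin\theta\sin\theta'
\]
with the distributions of $\theta$ and $\theta'$ fixed. Let $h\in(0.23,0.24)$ be
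a root of
\begin{equation}\label{h}
1-\frac32h^2=\frac\pi4(1-h^2)+\frac{1+h^2}4\arcsin\frac{1-h^2}{1+h^2}-\frac h2 .
\end{equation}
The difference of the two sides changes sign on this interval, and
$h\approx0.235$. Put $\theta_0=\arcsin h$. For $\theta\ge\theta_0$ define
$\theta^*\in[\theta_0,\pi/2]$ by $\sin^2\theta+\sin^2\theta^*=1+h^2$. We shall
show that the minimum is attained by the law
\begin{equation}\label{opt}
\phi=0,\qquad\theta'=\theta\ \ (\theta<\theta_0),\qquad
\theta'=\theta^*\ \ (\theta\ge\theta_0).
\end{equation}
This map is an involution which preserves the uniform distribution of
$\sin^2\theta$, so it defines an isotropic reflection law.

Put $\varphi(\theta)=c(\theta,\theta)/2$ for $\theta<\theta_0$. For
$\theta\ge\theta_0$ define $\varphi$ by
\[
\frac{d\varphi}{d\theta}=\partial_1c(\theta,\theta^*),\qquad
\varphi(\theta)+\varphi(\theta^*)=c(\theta,\theta^*).
\]
The two sides of the second relation have equal derivatives, so it only fixes the
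constant of integration. Integration shows that
$\varphi(\theta_0)-\varphi(\pi/2)$ is the sum of the first two terms on the right
of (\ref{h}), while $\varphi(\theta_0)+\varphi(\pi/2)=-h/2$. Thus (\ref{h}) states
that $\varphi$ is continuous at $\theta_0$.

The function $H(\theta,t)=c(\theta,t)-\varphi(\theta)-\varphi(t)$ vanishes on the
pairs (\ref{opt}), and $\av\varphi$ is the same for all laws. It therefore
suffices to prove $H\ge0$. For $\theta_0<t<\pi/2$,
\begin{equation}\label{dH}
\partial_tH=2\sin\frac{\theta-t^*}2\,\cos t\,\cos\frac{\theta+t^*}2\,
\Big(J-\frac12\Big),\qquad J=\tan t\,\tan\frac{\theta+t^*}2 .
\end{equation}
Let $(\theta,t)$ be a point where $H$ takes its minimum on $[0,\pi/2]^2$. By
symmetry we may take $\theta\le t$. There are four cases.

(a) Let $t\le\theta_0$. Then
$H=\frac14(\sin\theta-\sin t)^2-\frac12(\cos\theta-\cos t)^2\ge0$, because
$\tan^2\theta_0<1/2$.

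(b) Let $t>\theta_0$ and $\theta\ge t^*$. In this region
$J\ge\tan t\tan t^*>1$, so $\partial_tH\ge0$. Hence
$H(\theta,t)\ge H(\theta,\theta^*)=0$.

(c) Let $t=\pi/2$ and $\theta<\theta_0$. Then
$\partial_\theta H=\frac12\cos\theta\,(3\sin\theta-1)<0$, and
$H\ge H(\theta_0,\pi/2)=0$.

(d) Let $\theta_0<t<\pi/2$ and $\theta<t^*$. At a minimum, (\ref{dH}) requires
$J=1/2$. Since $J<\tan t\,\tan(t/2+\pi/4)=\sin t/(1-\sin t)$, we must have
$y\equiv\sin^2t>1/9$. At $J=1/2$,
\[
\partial_t\ln J=\frac2{\sin2t}-\frac{1+3y}{2\sin2t^*},
\]
which is positive if
\[
16(1+h^2-y)(y-h^2)>(1+3y)^2y(1-y).
\]
For $y\ge(1+h^2)/2$ this holds because $(1+h^2-y)(y-h^2)\ge y(1-y)$ and
$1+3y<4$. For smaller $y$ we have $1/9<y<5/9$ and $h^2<5/81<5y/9$. Then
$16(y-h^2)>64y/9>(1+3y)^2y$, and the inequality holds again. So $\partial_tH$
changes sign from plus to minus, and the point cannot be a minimum.

This proves $H\ge0$. Substituting (\ref{opt}) in (\ref{chiGL}) and eliminating
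the arcsine with (\ref{h}), we find the minimum:
\begin{align*}
\chi_*&=\frac14+h^2-\frac34h^4+\int_{h^2}^1
\Big[\sqrt{(1-y)(y-h^2)}-\tfrac12\sqrt{y(1+h^2-y)}\Big]dy\\
&=\frac{\pi-1}4-\frac h2+\frac{5-\pi}4h^2 .
\end{align*}
Mixtures of (\ref{opt}) with specular reflection give all intermediate values.
Hence \emph{near $T_c$ the values of $\chi$ for isotropic laws fill exactly the
interval}
\begin{equation}\label{range}
\chi_*\le\chi\le1,\qquad\chi_*\approx0.444 .
\end{equation}

\medskip
For specular reflection a finite deformation can be treated at any temperature.
We use a standard reflection argument from the theory of rearrangements. If $f_1$
and $f_2$ are increasing functions and $\ve e$ is a unit vector, then
\begin{equation}\label{conv}
I(\ve l)=\int f_1(|\ve k\cdot\ve e|)\,f_2(|\ve k\cdot\ve l|)\,d\Omega_k
\quad\text{increases with }|\ve l\cdot\ve e| .
\end{equation}
Indeed, take $\ve l$ and $\ve l'$ on one meridian, at angles
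$\alpha<\alpha'\le\pi/2$ to $\ve e$. Let $\ve e'$ be the image of $\ve e$ in the
mirror which exchanges them. Then
\[
2[I(\ve l)-I(\ve l')]=\int
\big[f_1(|\ve k\cdot\ve e|)-f_1(|\ve k\cdot\ve e'|)\big]
\big[f_2(|\ve k\cdot\ve l|)-f_2(|\ve k\cdot\ve l'|)\big]d\Omega_k .
\]
Let $k_\pm$ be the components of $\ve k$ along $\ve l\pm\ve l'$. We have
$(\ve k\cdot\ve e)^2-(\ve k\cdot\ve e')^2=2k_+k_-\sin(\alpha'+\alpha)$ and
$(\ve k\cdot\ve l)^2-(\ve k\cdot\ve l')^2=2k_+k_-\sin(\alpha'-\alpha)$. The two
brackets therefore have the same sign, which proves (\ref{conv}).

At a given surface element, the average of the first term of (\ref{split}) is
$\int|\ve k\cdot\ve n|L(|\ve k\times\ve l|)\,d\Omega_k/2\pi$. By (\ref{conv}) it
decreases with $|\ve n\cdot\ve l|$. For specular reflection $\ve n=\ve e_2$, and
by (i) the average of $R$ does not decrease with $|\ve n\cdot\ve l|$. So the
energy of the element decreases with $|\ve n\cdot\ve l|$. Around a thread,
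$\ve n\cdot\ve l$ is $|\ve m\times\ve l|$ times the cosine of a uniformly
distributed angle. The energy of a thread thus increases with
$|\ve m\cdot\ve l|$.

Now let the ratio of the longitudinal and transverse dimensions of the sample be
multiplied by any factor $\Lambda$. Rigid threads carried by the medium acquire a
density proportional to $(1-m_z^2+m_z^2/\Lambda^2)^{-3/2}$, which is monotonic in
$|m_z|$. We apply (\ref{conv}) once more. \emph{For specular threads at any
$T<T_c$, the energy increases with $l_z^2$ for every stretching and decreases
with $l_z^2$ for every compression.}

\medskip
Finally we consider a surface which is not isotropic. Let circular grooves run
around the thread, so that the component of $\ve k$ along a groove is conserved
and the other two components are reversed. Mirror profiles which reverse an
arbitrarily large fraction of the rays in a plane are constructed in \cite{BKMP}.
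For this law $\ve e_1$ is along the groove and $p=|\ve a\cdot\ve e_1|$. The
projection of $\ve a$ on the surface is uniform in the unit disk. Hence
$\av p=4/3\pi$, $\av{p^2}=1/4$, and at fixed $p$ the averages of
$m_1^2,m_2^2,m_3^2$ are $0,\frac13,\frac23$. From (\ref{chim}) and (\ref{order}),
\[
\chi^G=\frac12-\frac4{3W}\av{R_2+2R_3}\le\frac12-\frac2W\av B .
\]
At $T\to T_c$ we have $u\to l_1^2$ and $R_2=R_3=p^2W/2$, so $\chi^G(T_c)=0$.

At $T=0$ we have $L(s)=\Delta s/2$, and the first term of (\ref{B2}) equals $pW$.
The inequalities $s\le1-x^2/2$ and $\arcsin x\le x+(\pi/2-1)x^3$ give
$s-(2/\pi)\arcsin s\le2x/\pi$. By (\ref{d}), $0\le d(x)\le p\Delta x/\pi$. The
integral of $x|P_2(x)|$ over the region $P_2<0$ is $1/24$, and so
$B\ge pW(1-8/3\pi^2)$. Therefore
\[
\chi^G(0)\le\frac12-\frac8{3\pi}\Big(1-\frac8{3\pi^2}\Big)<-0.119 .
\]
Let a fraction $\beta$ of the surface be specular and the rest be grooved. The
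coefficient $\chi$ is linear in the law. With (\ref{spec}) we obtain, for
$0<\beta\le1/13$,
\begin{equation}\label{flop}
\chi(T_c)=\beta>0,\qquad
\chi(0)<\tfrac{25}{18}\beta-0.119\,(1-\beta)<0 .
\end{equation}
\emph{For such threads the orientational energy changes sign at a temperature
between $0$ and $T_c$.}

\section{Discussion}

Equation (\ref{E}) gives the orientational energy over the whole temperature
range. Its limiting forms are
\begin{align}
E_l&=\frac{\pi^2}{120}N(0)\Delta^2\,\frac{(1-P)\xi_0}\rho\,\nu\gamma\chi\,P_2(l_z)
&&(T\to T_c),\\
E_l&=\frac{k_F^2\Delta}{512}\,\frac{1-P}\rho\,\nu\gamma\chi\,P_2(l_z)
&&(T=0).
\end{align}
The first corresponds to $\kappa=-(\pi^2/240)\,\nu\chi\gamma(1-P)\xi_0/\rho$. For
$\nu=\chi=1$ this agrees with the general formula for $\kappa$ in \cite{SF},
evaluated with the specular integral $X^S=\pi^2/64$ given there. (The final
specular expression in that paper is printed with $270$ in place of $240$.)

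The diffusive results of \cite{SF} and \cite{FS} correspond to $\chi=7/12$ and
$\chi\approx0.54$. Lambert's law, in which $\ve a$ and $\ve b$ are independent,
gives $\chi=25/36$ by (\ref{chiGL}). All these values lie inside the interval
(\ref{range}). Thus near $T_c$ specular reflection is indeed one extreme among
isotropic surfaces. The other extreme is the law (\ref{opt}), which orients
$\ve l$ more weakly than either diffusive scattering or backscattering.

The same interval controls the borderline deformation $\gamma_c$ of \cite{SF}.
It is estimated there from the condition that $\Phi_0/\xi_0^3\sqrt{|\kappa|}$
equal a fixed number, where $\Phi_0$ is the long-wavelength correlator of the
traceless part of $\eta_{jl}$. The integrated traceless contribution of each
thread is proportional to $\chi$. For independent threads
$\Phi_0\propto\chi^2$ and $\kappa\propto\chi\gamma$, and this criterion gives
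\begin{equation}
\gamma_c=\chi^3\gamma_c^S,\qquad
0.087\approx\chi_*^3\le\gamma_c/\gamma_c^S\le1 .
\end{equation}
The criterion is itself an estimate. To the extent that it applies, no isotropic
surface raises $|\gamma_c|$ above the specular value, which is about
$6\cdot10^{-5}$ for the parameters of \cite{SF}.

Inequality (\ref{main}) means that weakly stretched threads with isotropic
surfaces always favor $\ve l\perp\ve z$, and weakly compressed ones always favor
$\ve l\parallel\ve z$. Within this model no isotropic roughness can produce an
orbital flop of the ABM phase. Another ingredient is needed, for example the
structure on the scale of $\xi_0$ proposed in \cite{N}. Equation (\ref{flop})
shows that anisotropic relief on a scale much smaller than $\xi_0$ can also be
sufficient. This is an example of principle, and we do not claim that it explains
the experiments.

The constants in (\ref{main}), unlike those in (\ref{range}), are not claimed to
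be optimal. All results are of the first order in the concentration of threads,
and magnetic scattering is excluded. Away from $T_c$ they also rely on the
description of reflection by trajectories. Coherent diffraction on atomic-scale
roughness, for which the cross-section alone does not determine the energy, is
covered only in the Ginzburg--Landau region.

\end{document}
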